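\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\LB}{\mathcal{B}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\p}{\mathbf{p}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\diam}{\operatorname{diam}}

\title{Quantum dimension of arbitrary sets and Watabiki's formula\\ from the Liouville heat kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every $\gamma\in(0,2)$, we prove that the Mellin--Barnes transform of the Liouville heat kernel behaves like a power of the Liouville distance, uniformly over all pairs of points. We deduce that the quantum dimensions defined by the heat kernel, by the volume and by the distance agree on all bounded Borel sets at once, including sets that depend on the field. We also show that Watabiki's formula, which is known to be false as a formula for the Hausdorff dimension, gives the exact exponent of the Euclidean mean square displacement of Liouville Brownian motion. In the appendix, we prove that the doubling threshold of the Liouville measure is $\gamma^2/4$, and not $\gamma^2/(4+\gamma^2)$ as had been proposed.
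\end{abstract}

{\footnotesize\noindent{\bf Key words or phrases:} KPZ formula, Liouville heat kernel, Liouville distance, Watabiki's formula, doubling measures.}

\section{Introduction}

Fix $\gamma\in(0,2)$ and a free field $X$ on $\R^2$. Liouville quantum gravity (LQG) is the geometry of the formal tensor
\begin{equation}\label{tensor}
e^{\gamma X(x)}dx^2 .
\end{equation}
Three objects attached to \eqref{tensor} have been constructed: the volume $M$ \cite{DS,RVrev}, the Liouville Brownian motion $\LB$ with its heat kernel $\p_t$ \cite{Ber,GRV1,GRV2}, and the distance $D$ \cite{DDDF,GM}. The Hausdorff dimension of $(\R^2,D)$ is a constant $d_\gamma$ \cite{DG,GP}.

Each of these objects gives a way to define the quantum dimension of a set $A$. When $A$ is independent of $X$, each definition obeys the Knizhnik--Polyakov--Zamolodchikov (KPZ) formula \cite{KPZ}
\begin{equation}\label{kpz}
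\tfrac12\dim_H(A)=\big(1+\tfrac{\gamma^2}4\big)\dim_\gamma(A)-\tfrac{\gamma^2}4\dim_\gamma(A)^2 ,
\end{equation}
where $\dim_H$ is the Euclidean Hausdorff dimension. This was proved in \cite{DS,RV} for the volume and in \cite{GP} for the distance. For the heat kernel, it was proposed by David and Bauer \cite{DB} and proved by Berestycki, Garban, Rhodes and Vargas \cite{BGRV}. For such sets the three dimensions agree because they solve the same quadratic equation. This argument says nothing about geodesics, boundaries of metric balls or thick points. These sets depend on $X$, and \eqref{kpz} need not hold for them.

The heat kernel dimension is a capacity dimension for the Mellin--Barnes transform
\[
\M_s(x,y)=\int_0^\infty t^{-s}e^{-\lambda t}\,\p_t(x,y)\,dt .
\]
It was introduced before the distance existed, on the strength of the prediction that $\M_s(x,y)$ behaves like $D(x,y)^{-sd_\gamma}$; see the introduction of \cite{BGRV}. Ding, Zeitouni and Zhang \cite{DZZ} later showed that the exponent $d_\gamma$ governs $\p_t(x,y)$ as $t\to0$ for two fixed points. For $\gamma=\sqrt{8/3}$, two-sided heat kernel bounds in terms of $D$ are obtained in \cite{AKKM}, using the Brownian map. Our first result (see Theorems \ref{T:kernel} and \ref{T:dim}) establishes the prediction for all $\gamma$ and all pairs of points.

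\begin{theorem}\label{T:intro}
Almost surely, for every $s>0$,
\[
\M_s(x,y)=D(x,y)^{-sd_\gamma+o(1)}\qquad\text{as }|x-y|\to0,
\]
uniformly on bounded sets. Almost surely, for all bounded Borel sets $A$ simultaneously, the heat kernel dimension and the measure-based dimension of $A$ are both equal to $1/d_\gamma$ times the Hausdorff dimension of $(A,D)$.
\end{theorem}

In particular the measure-based dimension is intrinsic to LQG, although it is defined with Euclidean balls.

Diffusion is also the source of a second well-known prediction. From a scaling analysis of the heat kernel, Watabiki \cite{Wat} (see also \cite{Da}) proposed that $d_\gamma$ is equal to
\[
d^{\rm W}_\gamma=1+\tfrac{\gamma^2}4+\sqrt{\big(1+\tfrac{\gamma^2}4\big)^2+\gamma^2}.
\]
This is correct for $\gamma=\sqrt{8/3}$, but Ding and Goswami \cite{DGo} proved that it fails for small $\gamma$. Our second result identifies an exponent that the formula does give for every $\gamma$.

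\begin{theorem}\label{T:wat}
Almost surely, for every nonempty bounded open set $U$, as $t\to0$,
\[
\int_U E_x\big[|\LB_t-x|^2\wedge1\big]dx=t^{2/d^{\rm W}_\gamma+o(1)},\qquad
\int_U E_x\big[D(x,\LB_t)^2\wedge1\big]dx=t^{2/d_\gamma+o(1)} .
\]
\end{theorem}

The obstacle to uniform statements is that $M$ is not doubling. A very small region close to $x$ and $y$ may carry a very large mass, and then no Euclidean ball around the two points has the right volume. We show that such regions are few. After removing a bounded number of arbitrarily small squares, every dyadic square has at most the mass predicted by the circle average of the field, up to a small power (Lemma \ref{L:basic}(iv)). An explicit subharmonic barrier then shows that Brownian motion can avoid these holes on all scales at a subpolynomial cost (Lemma \ref{L:barrier}).

\begin{remark}
Theorem A.1 of the arXiv version of \cite{BGRV} states that $M(B(x,2r))\le CM(B(x,r))^{1-\eta}$ uniformly when $\eta>\gamma^2/(4+\gamma^2)$, and this threshold is conjectured there to be sharp. We prove in the appendix that the threshold is $\gamma^2/4$, so that statement fails between the two values. The main theorem of \cite{BGRV} does not use it.
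\end{remark}

\begin{remark}
This paper falls short of the central problem of the subject, which is to compute $d_\gamma$, and it does not improve the known bounds on $d_\gamma$ (see \cite{CC} and the references there). Our estimates identify exponents only.
\end{remark}

\section{Setup}

We set $Q=\frac2\gamma+\frac\gamma2>2$, $d=d_\gamma$ and $\zeta(q)=\gamma Qq-\frac{\gamma^2}2q^2$.

\subsection{Massive Free Field}

Let $X$ be a whole plane massive free field with mass $m>0$, normalised so that its covariance is $\ln\frac1{|x-y|}+O(1)$ near the diagonal. We write $X_r(x)$ for its average on $\partial B(x,r)$, taken jointly continuous in $(x,r)$.

Add to $X$ an independent Gaussian field with stationary increments and spectral density proportional to $m^2/(|k|^2(|k|^2+m^2))$. This field is continuous, and the sum is a massless free field. We may therefore write
\begin{equation}\label{coupling}
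X=h+f,
\end{equation}
where $f$ is a random continuous function and $h$ is a whole plane Gaussian free field with $h_1(0)=0$. In the unit disc, $h$ has covariance $\ln\frac1{|x-y|}$. We define
\[
v(x,r)=r^{\gamma Q}e^{\gamma X_r(x)},\qquad V(x,y)=\sup_{0<r\le|x-y|}\max\{v(x,r),v(y,r)\}.
\]
Let $T_\alpha$ be the set of points $x$ such that $X_r(x)/\ln\frac1r\to\alpha$ as $r\to0$. For fixed $|\alpha|<2$, almost surely $\dim_H(T_\alpha\cap U)=2-\alpha^2/2$ for every nonempty open set $U$ \cite{HMP}.

\subsection{Liouville measure and Liouville Brownian motion}

Let $M(dx)=e^{\gamma X(x)-\frac{\gamma^2}2\E[X(x)^2]}dx$, and let $\LB$ be planar Brownian motion time-changed by $M$. Given $X$, we write $P_x$ for its law started from $x$ and $\tau_U$ for its exit time from $U$. Let $G_U(x,y)\sim\frac1\pi\ln\frac1{|x-y|}$ be the Green function of ordinary Brownian motion in $U$.

The following facts hold almost surely \cite{GRV1,GRV2,AK}. The process $\LB$ is a diffusion from every starting point. It has a symmetric and jointly continuous transition density $\p_t(x,y)$ with respect to $M$. For $U$ bounded and open, $x\in U$ and $g\ge0$,
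\begin{equation}\label{occ}
E_x\int_0^{\tau_U}g(\LB_t)\,dt=\int_UG_U(x,z)g(z)\,M(dz).
\end{equation}
There are deterministic $\beta_1>0$ and $\beta>2$ such that, for $y$ in a bounded set, $x\in\R^2$, $r\le2$ and $t\le1/2$,
\begin{align}
M(B(y,r))&\le Cr^{\beta_1},\label{holder}\\
\p_t(x,y)&\le \frac Ct\,\ln\frac1t\,\exp\Big(-c\Big(\frac{|x-y|^\beta\wedge1}t\Big)^{\frac1{\beta-1}}\Big),\label{AK}
\end{align}
with random constants $C,c>0$. The bound \eqref{AK} is due to Andres and Kajino \cite{AK}.

\subsection{Liouville distance}

Let $D_h$ be the $\gamma$-LQG metric of $h$ \cite{GM}, and let $D$ be obtained by weighting $D_h$-lengths by $e^{\gamma f/d}$. It is a length metric that induces the Euclidean topology. The only estimate we need is the following.

\begin{theorem}[{\cite[Proposition 3.1]{DFGPS}}]\label{T:DFGPS}
Let $O$ be open and connected, and let $K_1,K_2\subset O$ be disjoint connected compact sets that are not points. For every $p>0$, uniformly in $z\in\R^2$, $r>0$ and $L\ge1$, the following holds with probability $1-O(L^{-p})$. The infimum of the $D_h$-lengths of the paths from $z+rK_1$ to $z+rK_2$ in $z+rO$ is within a factor $L$ of $(r^{\gamma Q}e^{\gamma h_r(z)})^{1/d}$.
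\end{theorem}

\subsection{Mellin--Barnes transform and quantum dimensions}

Fix a killing rate $\lambda>0$ and define $\M_s$ as in the introduction. Let $A$ be a bounded Borel set. Its heat kernel dimension \cite{BGRV} is
\[
\dim_\gamma(A)=\sup\Big\{s>0:\ \iint\M_s\,d\nu\,d\nu<\infty\text{ for some probability measure $\nu$ with }\nu(A)=1\Big\},
\]
with $\sup\emptyset=0$. For $a\ge1$, its measure-based dimension $\dim_{M,a}(A)$ \cite{RV,BGRV} is the infimum of the $s>0$ such that
\[
\lim_{\delta\to0}\ \inf\Big\{\sum_iM(B(x_i,ar_i))^s:\ A\subset\bigcup_i\overline B(x_i,r_i),\ r_i\le\delta\Big\}=0 .
\]
Finally, $\dim_D(A)$ is the Hausdorff dimension of $(A,D)$.

\subsection{Main statements}

\begin{theorem}\label{T:kernel}
Almost surely, for all $s,\lambda>0$, uniformly over $x\ne y$ in any bounded set as $|x-y|\to0$,
\[
D(x,y)=V(x,y)^{1/d+o(1)}\qquad\text{and}\qquad\M_s(x,y)=V(x,y)^{-s+o(1)}.
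\]
Moreover $\M_s(x,x)=\infty$ for all $x$.
\end{theorem}

\begin{theorem}\label{T:dim}
Almost surely, for all $\lambda>0$, all $a\ge1$ and all bounded Borel sets $A$,
\[
\dim_\gamma(A)=\dim_{M,a}(A)=\dim_D(A)/d .
\]
\end{theorem}

\begin{corollary}\label{C:thick}
Almost surely, for all $\alpha\in[-2,2]$ and all bounded Borel sets $A\subset T_\alpha$,
\[
\dim_\gamma(A)=\frac{\dim_H(A)}{\gamma(Q-\alpha)} .
\]
Moreover $1/d_\gamma$ is the minimum of $\dim_\gamma(A)$ over the connected compact sets $A$ with more than one point.
\end{corollary}

\section{Proof of the uniform estimates}

By stationarity of $X$ and compactness, it is enough to consider points of $B(0,1/4)$. All the scales below are small, so the sets that we use stay in $\Lambda=[-\frac12,\frac12]^2$. Constants $C,c$ and the meaning of ``small'' may depend on $X$ and on the fixed parameters, but never on the points.

\subsection{Background on circle averages}

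For $n\ge3$, let $\cD_n$ be the set of closed dyadic squares $S\subset\Lambda$ of side $|S|=2^{-n}$. We write $c_S$ for the centre of $S$, $uS$ for the concentric square of side $u|S|$, and $v(S)=v(c_S,|S|)$.

By \eqref{coupling}, replacing $X$ by $h$ changes $v$, $M$ and the lengths of paths in $\Lambda$ by bounded factors. Such factors do not affect any of our statements, so we make this replacement whenever we compute a probability or an expectation over the field.

If $B(z,r)\subset B(0,1)$, then $h_r(z)$ is centred Gaussian with variance $\ln\frac1r$. It is independent of the restriction of $h(z+r\,\cdot)-h_r(z)$ to the unit disc, which has the same law as the restriction of $h$. Hence
\begin{equation}\label{scaling}
\E[v(S)^q]=|S|^{\zeta(q)},\qquad Y_S:=M(S)/v(S)\ \text{ is independent of }v(S).
\end{equation}
The law of $Y_S$ does not depend on $S$, and $\E[Y_S^q]<\infty$ for all $q\in(-\infty,4/\gamma^2)$ \cite{RVrev}.

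Parts (i)--(iii) of the next lemma are standard. Part (iv) is our substitute for doubling, and what matters there is that $k$ does not depend on $j$.

\begin{lemma}\label{L:basic}
After decreasing $\beta_1$ if necessary, there is $\beta_2<\infty$ such that almost surely:
\begin{itemize}
\item[(i)] $r^{\beta_2}\le v(x,r)\le r^{\beta_1}$ for all $x\in\Lambda$ and all small $r$.
\end{itemize}
Let $\eps>0$ and $k(\eps)=4\lceil3/\eps\rceil$. Almost surely, for every $j\ge1$, all large $n$ and all $S\in\cD_n$:
\begin{itemize}
\item[(ii)] $2^{-\eps n}\le v(x,r)/v(S)\le2^{\eps n}$ whenever $x\in\Lambda$, $|x-c_S|\le n^42^{-n}$ and $n^{-4}\le2^nr\le n^4$;
\item[(iii)] $M(S)\ge2^{-\eps n}v(S)$;
\item[(iv)] at most $k(\eps)$ of the squares $S'\in\cD_{n+j}$ contained in $S$ satisfy $M(S')>2^{\eps n}v(S)$.
\end{itemize}
\end{lemma}

We call the squares in (iv) the \emph{heavy} subsquares of $S$, with parameter $\eps$. By (i), a factor $2^{o(n)}$ is also a factor $v(S)^{o(1)}$, and for small $|x-y|$,
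\begin{equation}\label{Vpoly}
|x-y|^{\beta_2}\le V(x,y)\le|x-y|^{\beta_1}.
\end{equation}

\begin{proof}
Write $h_S=h_{|S|}(c_S)$. For $(x,r)$ as in (ii), take a dyadic square $S'\ni x$ with $|S'|/2\le r\le|S'|$. Given $S$, there are polynomially many in $n$ such squares, and $h_{S'}-h_S$ has variance $O(\ln n)$. The supremum of $|h_r(x)-h_{S'}|$ over $x\in S'$ and $r\in[|S'|/2,|S'|]$ has a law that does not depend on $S'$, with Gaussian tails by the Borell--TIS inequality. So (ii) fails for a given $S$ with probability at most $Ce^{-cn^2/\ln n}$, and the Borel--Cantelli lemma applies.

The Gaussian tail bound gives $\max_{S\in\cD_n}|h_S|\le(2+o(1))n\ln2$ almost surely. Together with (ii) and $Q>2$, this proves (i). Part (iii) follows from the negative moments of $Y_S$.

For (iv), let $\ell=\lceil3/\eps\rceil$. Among any $4\ell$ squares of $\cD_{n+j}$, there are $\ell$ whose grid coordinates have the same parities. Such squares $S_1,\dots,S_\ell\subset S$ are at mutual distance at least $2^{-n-j}$. With $\hat S_i=2^n(S_i-c_S)$, scaling gives
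\[
\E\Big[\prod_{i=1}^\ell\frac{M(S_i)}{v(S)}\Big]=\int_{\hat S_1\times\dots\times\hat S_\ell}\prod_{i<i'}|z_i-z_{i'}|^{-\gamma^2}dz\le2^{j\gamma^2\ell^2}.
\]
By Markov's inequality, (iv) fails for $S$ with probability at most $C(j,\ell)2^{-\eps n\ell}\le C(j,\ell)8^{-n}$. This is summable over all dyadic squares.
\end{proof}

We shall also use a bound on occupation times. Let $U\subset\Lambda$ be open and let $F\subset U$ satisfy $M(F)\le\delta\le1/2$. Since $G_U(z,w)\le\frac1\pi\ln\frac2{|z-w|}$, \eqref{occ} and \eqref{holder} give
\begin{equation}\label{pot}
\sup_zE_z\int_0^{\tau_U}\mathbf 1_F(\LB_t)\,dt\le\int_0^2\min(\delta,C\rho^{\beta_1})\frac{d\rho}\rho\le C\delta\ln\frac1\delta .
\end{equation}

\subsection{The distance}

We prove the first relation of Theorem \ref{T:kernel} by the chaining method of \cite{DFGPS}. Fix a small $\eps>0$. By Theorem \ref{T:DFGPS} and the Borel--Cantelli lemma, the following holds for all large $n$ and all $S\in\cD_n$ with $5S\subset\Lambda$.
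\begin{itemize}
\item Every path from $\partial(3S)$ to $\partial(5S)$ has length at least $2^{-\eps n}v(S)^{1/d}$.
\item The horizontal and the vertical $3|S|\times|S|$ rectangles centred at $c_S$ are each crossed lengthwise by a path of length at most $2^{\eps n}v(S)^{1/d}$.
\end{itemize}
Let $\Gamma_S$ be the union of these two paths. It is connected. It meets $\Gamma_{S'}$ when $S'$ is a child of $S$, or a square of the same size sharing a side with $S$, because a horizontal and a vertical crossing of one rectangle must meet.

Let $2^{-n_0-1}<|x-y|\le2^{-n_0}$ and $V=V(x,y)$. Take nested dyadic squares of levels $n\ge n_0$ shrinking to $x$, and likewise for $y$. Join the two squares of level $n_0$ by a bounded chain of adjacent squares. The union of the corresponding sets $\Gamma_S$ is connected and accumulates at $x$ and $y$. By Lemma \ref{L:basic}(i) and (ii),
\[
D(x,y)\le C\sum_{n\ge n_0}4^{\eps n}\min(V,2^{-\beta_1n})^{1/d}\le V^{1/d-O(\eps)} .
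\]
Conversely, exchanging $x$ and $y$ if needed, choose $\rho\le|x-y|$ with $v(x,\rho)\ge V/2$. Take a dyadic square $S\ni x$ with $\rho/16<|S|\le\rho/8$. Then $y\notin5S$, so $D(x,y)\ge|S|^\eps v(S)^{1/d}\ge V^{1/d+O(\eps)}$. \qed

\subsection{Upper bound}

The upper bound on $\M_s$ follows from the next lemma.

\begin{lemma}\label{L:offdiag}
Let $\eps,K>0$. If $|x-y|$ is small and $t\le V(x,y)^{1+\eps}$, then $\p_t(x,y)\le t^K$.
\end{lemma}

Indeed, write $V=V(x,y)$. For $t\ge1/2$ we have $\p_t(x,y)\le\sup_z\p_{1/2}(z,y)\le C$. The lemma with $K=s$ and \eqref{AK} then give
\[
\M_s(x,y)\le C+C\int_{V^{1+\eps}}^{1/2}t^{-s-1}\ln\frac1t\,dt\le V^{-s(1+2\eps)} .
\]
To prove Lemma \ref{L:offdiag}, we need an exit time estimate that holds from every point.

\begin{lemma}\label{L:exit}
Let $\eps>0$. For all small $r$ and all $x\in B(0,1/4)$,
\[
P_x\big(\tau_{B(x,r)}\le v(x,r)^{1+\eps}\big)\le e^{-c(\ln r)^2}.
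\]
\end{lemma}

\begin{proof}
Set $L=\ln\frac1r$, $N=\lceil L^3\rceil$ and $\rho=r/N$. Let $z\in B(x,r)$ and $\delta=M(B(z,\rho/2))$. By Lemma \ref{L:basic}(i)--(iii), $\delta\ge v(x,r)^{1+\eps/2}\ge r^C$.

Let $Z$ be the time spent by $\LB$ in $B(z,\rho/2)$ before it leaves $B(z,\rho)$. By \eqref{occ}, $E_z[Z]\ge\frac{\ln2}\pi\delta$. By the Markov property and \eqref{pot},
\[
E_z[Z^2]\le2E_z[Z]\sup_wE_w[Z]\le C\delta L\,E_z[Z].
\]
The Paley--Zygmund inequality gives $P_z(Z\ge\delta/10)\ge c/L$, and $\delta/10>v(x,r)^{1+\eps}$ for small $r$.

To leave $B(x,r)$, the process must complete $N$ successive displacements of size $\rho$, each started in $B(x,r)$. By the strong Markov property, the probability in the statement is at most $(1-c/L)^N$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L:offdiag}]
Let $r=|x-y|$. If $t\le r^{2\beta}$, then $r^\beta/t\ge t^{-1/2}$ and \eqref{AK} is enough.

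Suppose that $t>r^{2\beta}$. By Lemma \ref{L:basic}(ii), after exchanging $x$ and $y$ if needed, there is $\rho\le r/2$ with $v(x,\rho)^{1+\eps/2}\ge t$. By \eqref{AK}, $\p_u(z,w)\le r^{-2\beta}$ whenever $u\le1/2$, $w\in\Lambda$ and $|z-w|\ge r/4$. Let $B'$ be a ball centred at $y$ of radius less than $r/4$. The strong Markov property at $\tau_{B(x,\rho)}$ and Lemma \ref{L:exit} give
\[
P_x(\LB_t\in B')\le e^{-c(\ln r)^2}r^{-2\beta}M(B').
\]
Shrinking $B'$, we get $\p_t(x,y)\le e^{-c(\ln r)^2}r^{-2\beta}\le r^{2\beta K}\le t^K$.
\end{proof}

\subsection{Lower bound}

We look for a domain $U$ whose mass is about $V(x,y)$ and for which $G_U(x,y)$ is not too small. The first lemma explains why this is enough.

\begin{lemma}\label{L:green}
Let $\delta$ be small and $T=\delta(\ln\frac1\delta)^3$. For every open set $U\subset\Lambda$ with $M(U)\le\delta$ and all $x\ne y$ in $U$,
\[
\int_0^T\p_t(x,y)\,dt\ge G_U(x,y)-\delta .
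\]
\end{lemma}

\begin{proof}
By \eqref{pot}, $\sup_zE_z[\tau_U]\le C\delta\ln\frac1\delta$. Iterating Markov's inequality gives $P_x(\tau_U>t)\le2\exp(-ct/(\delta\ln\frac1\delta))$.

Let $g\ge0$ be supported in $U$, with $\int g\,dM=1$. For $t\ge T$, the Markov property at time $t-T/2$ and \eqref{AK} give
\[
E_x[g(\LB_t);\,\tau_U>t]\le CT^{-2}P_x(\tau_U>t-T/2).
\]
The integral of the right-hand side over $t\ge T$ is at most $CT^{-2}e^{-c(\ln\delta)^2}\le\delta$. By \eqref{occ},
\[
\int G_U(x,z)g(z)M(dz)\le\int\Big(\int_0^T\p_t(x,z)\,dt\Big)g(z)M(dz)+\delta .
\]
Both kernels are continuous in $z$ at $y$, the second one by \eqref{AK} and dominated convergence. It remains to let $g\,dM$ concentrate at $y$.
\end{proof}

The second lemma is deterministic. Given $x\neq y$, set $r=|x-y|$ and $\varrho(z)=\min(|z-x|,|z-y|)$. The \emph{shells} are the sets $\{2^{-n-1}<\varrho\le2^{-n}\}$.

\begin{lemma}\label{L:barrier}
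Let $\kappa\in(0,1]$ and $k\ge1$. There exist $R\ge2$ and $\theta\in(0,1/4)$, depending only on $\kappa$ and $k$, with the following property. Let $0<r_*\le r/10$, and let $Z$ be a finite subset of $B(x,Rr)\cap\{\varrho\ge4r_*\}$ with at most $k$ points in each shell. Then
\begin{equation}\label{defU}
U=B(x,Rr)\setminus\bigcup_{z_0\in Z}\overline B(z_0,\theta\varrho(z_0))
\end{equation}
satisfies $G_U(x,y)\ge\frac{\ln2}{4\pi}(r_*/r)^{2\kappa}$.
\end{lemma}

\begin{proof}
Rescale so that $r=1$. Let
\[
\psi(z)=\Big(\frac{|z-x|}{|z-y|}\Big)^\kappa,\qquad\chi(z)=\frac{\kappa^2}{32}\ln(1+|z-x|^2).
\]
Away from $y$, in the sense of distributions,
\[
\Delta\psi=\frac{\kappa^2\psi}{|z-x|^2|z-y|^2}\ge\frac{\kappa^2}{(1+|z-x|)^4}\ge\frac{\kappa^2}{4(1+|z-x|^2)^2}=2\Delta\chi .
\]
Choose $R\ge2$ so that $\chi\ge2$ on $\partial B(x,R)$. On that circle $\psi\le2$.

Let $\phi(u)=\ln\frac1u-\frac12(1-u^2)$ for $0<u\le1$ and $\phi(u)=0$ for $u>1$. This function is nonnegative, nonincreasing and $C^1$. For $z_0\in Z$, put
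\[
\phi_{z_0}(z)=\psi(z_0)\,\phi\big(2|z-z_0|/\varrho(z_0)\big).
\]
On the support of $\phi_{z_0}$ we have $\frac13\le\psi/\psi(z_0)\le3$ and $|z-x||z-y|\le3R\varrho(z_0)$. So, on this support and away from $z_0$,
\[
\Delta\phi_{z_0}=\frac{8\psi(z_0)}{\varrho(z_0)^2}\le\frac{216R^2}{\kappa^2}\Delta\psi .
\]
If $z$ lies in this support, then $\frac23\varrho(z)\le\varrho(z_0)\le2\varrho(z)$. Hence every point lies in at most $3k$ supports. With $b=\kappa^2/(1296R^2k)$, the function
\[
w=\psi-\chi-b\sum_{z_0\in Z}\phi_{z_0}
\]
is therefore subharmonic outside $Z\cup\{y\}$. Choose $\theta<1/4$ with $b\,\phi(2\theta)\ge3$. Then $w\le0$ on $\partial U$.

The supports of the functions $\phi_{z_0}$ avoid the balls $B(x,2r_*)$ and $B(y,2r_*)$, and these balls lie in $U$. Hence $w\ge r_*^\kappa/2$ on $\partial B(x,r_*)$, while $w\le2r_*^{-\kappa}$ on $\partial B(y,r_*)$. By optional stopping, Brownian motion started on $\partial B(x,r_*)$ hits $\partial B(y,r_*)$ before leaving $U$ with probability at least $r_*^{2\kappa}/4$. The same is then true from $x$. Finally, on $\partial B(y,r_*)$ we have $G_U(\cdot,y)\ge G_{B(y,2r_*)}(\cdot,y)=\frac{\ln2}\pi$.
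\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{T:kernel}]
Fix $\eps\in(0,1/4)$ and set
\[
C_0=1+2\beta_2/\beta_1,\qquad\kappa=\eps\beta_1/(4C_0).
\]
We may assume that $\beta_1\le1$, so $\kappa\le1$. Let $R$ and $\theta$ be given by Lemma \ref{L:barrier} for $\kappa$ and $k=32k(\kappa)$. Only then choose $j$ with $2^{2-j}\le\theta$.

Let $r=|x-y|$ be small, $V=V(x,y)$ and $r_*=r^{C_0}$. By \eqref{holder} and \eqref{Vpoly},
\begin{equation}\label{core}
M(\{\varrho<4r_*\})\le V,\qquad r_*^{2\kappa}\ge V^{\eps/2}.
\end{equation}
Consider the $n$-th shell, and suppose that it meets $F=B(x,Rr)\cap\{\varrho\ge4r_*\}$. Then $4r_*\le2^{-n}\le2Rr$. The shell is covered by at most $32$ squares $S\in\cD_n$ that meet it, and each of them has $v(S)\le2^{\kappa n}V$ by Lemma \ref{L:basic}(ii).

Look at their heavy subsquares of level $n+j$, with parameter $\kappa$. For each one that meets the part of the shell lying in $F$, put one point $z_0$ of the intersection in $Z$. That subsquare is contained in $\overline B(z_0,\theta\varrho(z_0))$. By Lemma \ref{L:basic}(iv), $Z$ has at most $k$ points in each shell.

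Define $U$ by \eqref{defU}. The part of $U\cap F$ in the $n$-th shell is covered by subsquares that are not heavy, so its mass is at most $32\cdot4^j4^{\kappa n}V\le CV^{1-\eps/2}$. There are $O(\ln\frac1r)$ such shells. With \eqref{core} and Lemma \ref{L:barrier}, this gives
\[
M(U)\le V^{1-\eps},\qquad G_U(x,y)\ge2V^\eps .
\]
Lemma \ref{L:green} with $\delta=V^{1-\eps}$ yields $\int_0^{V^{1-2\eps}}\p_t(x,y)\,dt\ge V^\eps$. Hence
\[
\M_s(x,y)\ge e^{-\lambda}V^{-s(1-2\eps)+\eps}.
\]

It remains to treat the diagonal. Lemma \ref{L:green}, applied to a fixed small disc around $x$, shows that $\int_0^1\p_t(y,x)\,dt\to\infty$ as $y\to x$ with $y\neq x$. For $0<u\le1$, the semigroup property gives
\[
\int_0^2\p_t(x,x)\,dt\ge E_x\int_0^1\p_t(\LB_u,x)\,dt .
\]
Since $M$ has no atoms, $\LB_u\ne x$ almost surely. The right-hand side therefore tends to infinity as $u\to0$, and $\M_s(x,x)=\infty$.
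\end{proof}

\subsection{Comparison of the dimensions}

We need one more lemma, which covers a set of small quantum diameter by few Euclidean balls.

\begin{lemma}\label{L:cover}
Let $a\ge1$ and $\eps>0$. For small $\delta$, every set $E\subset B(0,1/4)$ with $V(x,y)\le\delta$ for all $x\neq y$ in $E$ can be covered by at most $\delta^{-\eps}$ closed balls $\overline B(x_i,r_i)$ such that $M(B(x_i,ar_i))\le\delta^{1-\eps}$. The radii tend to $0$ with $\delta$.
\end{lemma}

\begin{proof}
Let $N=\lceil\frac2{\beta_1}\log_2\frac1\delta\rceil$ and $\eps'=\eps\beta_1/8$, so that $4^{\eps'N}\le C\delta^{-\eps/2}$. By \eqref{holder}, every ball of radius at most $2^{-N}$ satisfies the mass condition. We may thus assume that $2^{-n_0-1}<\diam E\le2^{-n_0}$ with $n_0<N$. By Lemma \ref{L:basic}(i), $n_0\to\infty$ as $\delta\to0$.

Every point of $E$ is at distance at least $\frac13\diam E$ from another point of $E$. By Lemma \ref{L:basic}(ii), it follows that $v(S)\le2^{\eps'n}\delta$ for all $n\ge n_0$ and all $S\in\cD_n$ such that $3S$ meets $E$.

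Fix $j$ with $2^j\ge2a$, and declare active the at most nine squares of $\cD_{n_0}$ that meet $E$. Let $S$ be an active square of level $n<N$. For each subsquare $S'\in\cD_{n+j}$ of $S$ that meets $E$, consider the ball $B(c_{S'},a|S'|)\subset3S$.
\begin{itemize}
\item If this ball meets a heavy subsquare (with parameter $\eps'$) of one of the nine squares of $\cD_n$ in $3S$, declare $S'$ active.
\item Otherwise, add $\overline B(c_{S'},|S'|)$ to the cover. Its dilate by $a$ has mass at most $9\cdot4^j4^{\eps'N}\delta\le\delta^{1-\eps}$.
\end{itemize}
For an active square $S$ of level at least $N$, add $\overline B(c_S,|S|)$ to the cover.

An active square produces at most $k_1=Ca^2k(\eps')$ active squares, where $k_1\ge2$ does not depend on $j$. The cover thus has at most $C4^jk_1^{N/j+1}$ balls. If $j$ was chosen large enough, this is at most $\delta^{-\eps}$ for small $\delta$.
\end{proof}

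Together with Theorem \ref{T:kernel}, the lemma shows that, uniformly in the centre,
\begin{equation}\label{volume}
M(\{y:D(x,y)\le\rho\})\le\rho^{d-o(1)} .
\end{equation}
This bound is due to Ang, Falconet and Sun \cite{AFS}.

\begin{proof}[Proof of Theorem \ref{T:dim}]
By Frostman's lemma for Borel subsets of a compact metric space \cite{How}, $\dim_D(A)$ is the supremum of the $u>0$ such that $\iint D^{-u}\,d\nu\,d\nu<\infty$ for some probability measure $\nu$ with $\nu(A)=1$. On a bounded set and away from the diagonal, $D^{-1}$ is bounded, and so is $\M_s$ by \eqref{AK}. Theorem \ref{T:kernel} therefore gives $\dim_\gamma(A)=\dim_D(A)/d$.

The dimensions $\dim_{M,a}$ and $\dim_D$ are stable under finite unions, so to compare them we may assume that $A\subset B(0,1/8)$. Let $B$ be a closed ball of small radius $r$ that meets $A$. For $x\in B$ and $\rho\le2r$, the set $B\cap B(x,\rho)$ contains a disc of radius $\rho/2$. By Lemma \ref{L:basic}(i)--(iii), $v(x,\rho)^{1+o(1)}\le M(B)$. Theorem \ref{T:kernel} then gives $(\diam_DB)^d\le M(B)^{1-o(1)}$. Hence
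\[
\dim_D(A)/d\le\dim_{M,1}(A)\le\dim_{M,a}(A).
\]

Conversely, let $\dim_D(A)/d<s<s'$. Cover $A$ by sets $E_i\subset A$ with $\diam_DE_i\le\delta_i^{1/d}$, where $\sum\delta_i^s$ is arbitrarily small. By Theorem \ref{T:kernel}, $V\le\delta_i^{1-\eps}$ on pairs of points of $E_i$. Applying Lemma \ref{L:cover} to each $E_i$, we get a cover of $A$ by balls such that
\[
\sum_lM(B(x_l,ar_l))^{s'}\le\sum_i\delta_i^{\,s'(1-\eps)^2-\eps}\le\sum_i\delta_i^s,
\]
provided that $\eps$ is small. Thus $\dim_{M,a}(A)\le s'$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:thick}]
Let $u=\gamma(Q-\alpha)$ and $0<\eps<u$. The set $A$ is the union over $N$ of the sets $A_N$ of its points $x$ such that $r^{u+\eps}\le v(x,r)\le r^{u-\eps}$ for all $r\le1/N$. For nearby points of $A_N$, $V(x,y)$ lies between $|x-y|^{u+\eps}$ and $|x-y|^{u-\eps}$. Theorems \ref{T:kernel} and \ref{T:dim}, with the countable stability of Hausdorff dimension, give the first claim.

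For the second claim, a connected metric space with more than one point has Hausdorff dimension at least $1$, and a geodesic segment has dimension $1$.
\end{proof}

\section{Proof of Watabiki's formula for the Euclidean displacement}

We prove Theorem \ref{T:wat}. By stationarity and monotonicity in $U$, we may take for $U$ a small disc centred at $0$. Let $\Sigma(t)$ be the first integral in the theorem, and let $p=2/d^{\rm W}_\gamma\in(0,1)$. The definition of $d_\gamma^{\rm W}$ gives
\begin{equation}\label{watzeta}
\gamma Qp+\tfrac{\gamma^2}2p^2=2,\qquad\text{that is,}\qquad\zeta(-p)=-2 .
\end{equation}
Fix $\eps\in(0,1)$. Set $n_1=\lfloor\frac1{2\beta_2}\log_2\frac1t\rfloor$ and $n_2=\lceil\log_2\frac1t\rceil$. Since $v(x,2^{-n_1})\ge t^{1/2}$, Lemma \ref{L:exit} gives, for every $K$,
\begin{equation}\label{stay}
\sup_{x\in U}P_x\big(\tau_{B(x,2^{-n_1})}\le t\big)=O(t^K).
\end{equation}

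\subsection{Upper bound}

Split the expectation according to the dyadic size of the displacement. By \eqref{stay} and Lemma \ref{L:exit},
\[
E_x\big[|\LB_t-x|^2\wedge1\big]\le Ct^2+C\sum_{n=n_1}^{n_2}4^{-n}\,\mathbf 1\{v(x,2^{-n})^{1+\eps}<t\}.
\]
By Lemma \ref{L:basic}(ii), the event in the indicator forces $v(S)\le t^{1-\eps}$ for any $S\in\cD_n$ that contains $x$. The indicator is thus at most $t^{p(1-\eps)}v(S)^{-p}$, and
\[
\Sigma(t)\le Ct^2+Ct^{p(1-\eps)}\sum_{n=n_1}^{n_2}W_n,\qquad W_n=16^{-n}\sum_{S\in\cD_n}v(S)^{-p}.
\]
By \eqref{scaling} and \eqref{watzeta}, $\E[W_n]=1$, so $W_n=O(n^2)$ almost surely. Hence $\Sigma(t)\le t^{p-2\eps}$ for small $t$.

\subsection{Lower bound}

Let $\alpha=-p\gamma\in(-2,0)$ and $u=\gamma(Q-\alpha)$. By \eqref{watzeta}, $pu=2+\alpha^2/2$. Let $\eps'>0$ be small compared with $\eps$.

The set $T_\alpha\cap U$ has Hausdorff dimension $2-\alpha^2/2$. By countable stability, there is $N$ such that
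\[
\{x\in U:\ \operatorname{dist}(x,\partial U)\ge1/N,\ \ v(x,r)\le r^{u-\eps'}\text{ for all }r\le1/N\}
\]
has Hausdorff dimension greater than $2-\alpha^2/2-\eps'$. Its lower box dimension is at least as large. By Lemma \ref{L:basic}(ii), for all large $n$ there are therefore at least $2^{n(2-\alpha^2/2-\eps')}$ squares $S\in\cD_n$ inside $U$ with $v(S)\le2^{-n(u-2\eps')}$.

Let $n$ be the least integer with $2^{-nu}\le t^{1+\eps}$, and fix $j$ with $(2^j-2)^2>9k(\eps')$. By Lemma \ref{L:basic}(iv), each of these squares $S$ contains a square $S'\in\cD_{n+j}$ such that $3S'\subset S$ and $3S'$ contains no heavy subsquare. Then
\[
M(3S')\le9\cdot2^{-n(u-3\eps')}\le t^{1+\eps/2}.
\]
Let $x\in S'$ and $\rho=2^{-n-j}$. By \eqref{pot} and Markov's inequality, $P_x(\tau_{B(x,\rho)}\le t)\ge1/2$. The process $|\LB-x|^2$, stopped at $\tau_{B(x,1)}$, is a bounded submartingale. With \eqref{stay}, this gives $E_x[|\LB_t-x|^2\wedge1]\ge\rho^2/2-O(t^K)\ge\rho^2/4$. Integrating over the squares $S'$, we get
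\[
\Sigma(t)\ge c\,2^{-4n}\,2^{n(2-\alpha^2/2-\eps')}=c\,2^{-n(pu+\eps')}\ge t^{p+O(\eps)}.
\]

\subsection{The intrinsic displacement}

By \eqref{stay} and Lemma \ref{L:offdiag}, $V(x,\LB_t)^{1+\eps}\le t$ outside an event of probability $O(t^K)$. By Theorem \ref{T:kernel}, $E_x[D(x,\LB_t)^2\wedge1]\le t^{2/d-O(\eps)}$.

In the other direction, \eqref{AK} and \eqref{volume} give $P_x(D(x,\LB_t)\le t^{1/d+\eps})\le t^{d\eps-o(1)}$, which tends to $0$. Both estimates are uniform in $x\in U$. This completes the proof of Theorem \ref{T:wat}. \qed

\appendix

\section{The doubling threshold of the Liouville measure}

\begin{theorem}
Let $\eta\in(0,1)$. Almost surely,
\[
\limsup_{r\to0}\ \sup_{x\in B(0,1)}\frac{M(B(x,2r))}{M(B(x,r))^{1-\eta}}=
\begin{cases}0&\text{if }\eta>\gamma^2/4,\\+\infty&\text{if }\eta<\gamma^2/4.\end{cases}
\]
\end{theorem}

\begin{remark}
The disagreement with \cite{BGRV} comes from one step of the proof given there. A standard Gaussian tail at height $c\sqrt{\ln(1/r)}$ is bounded by $e^{-c'(\ln r)^2}$, whereas it is only a power of $r$. Balls on which the field is atypically high can therefore not be neglected, and they determine the threshold.
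\end{remark}

\begin{proof}
\emph{The case $\eta>\gamma^2/4$.} We may restrict $x$ to $B(0,1/4)$. Choose $\eta'\in(\gamma^2/4,\eta)$ and $q\in(1/\eta',4/\gamma^2)$. Then $1<q\eta'<4/\gamma^2$, so $\zeta(q\eta')>2$. For $S\in\cD_n$, \eqref{scaling} gives
\[
\Pb\big(M(S)>v(S)^{1-\eta'}\big)\le\E\big[Y_S^q\,v(S)^{q\eta'}\big]\le C2^{-n\zeta(q\eta')}.
\]
This is summable over all dyadic squares. Almost surely, $M(S)\le v(S)^{1-\eta'}$ for all small squares $S$. With Lemma \ref{L:basic}(i)--(iii) we obtain, uniformly in $x$,
\[
M(B(x,2r))\le v(x,r)^{1-\eta'-o(1)},\qquad M(B(x,r))\ge v(x,r)^{1+o(1)}.
\]
The ratio in the statement is thus at most $v(x,r)^{\eta-\eta'-o(1)}$, which tends to $0$.

\medskip
\emph{The case $\eta<\gamma^2/4$.} We may replace $X$ by $h$. For $S\in\cD_n$, set
\[
B_S=B(c_S,|S|/4),\qquad O_S=B\big(c_S+(\tfrac38|S|,0),\,|S|/8\big).
\]
The discs $O_S$ are disjoint, and $O_S\subset2B_S\setminus B_S$. Let $\mathcal F$ be generated by the field outside $\bigcup_SO_S$. By the Markov property, on $O_S$ the field is the sum of an $\mathcal F$-measurable harmonic function $\mathfrak h_S$ and a zero boundary free field. These free fields are independent of each other and of $\mathcal F$. Hence
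\[
M(2B_S)\ge w_SZ_S,\qquad w_S=|S|^{\gamma Q}\exp\Big(\gamma\inf_{\frac12O_S}\mathfrak h_S\Big),
\]
where $|S|^{\gamma Q}Z_S$ is the mass of $\frac12O_S$ for the chaos of the zero boundary field. The variables $Z_S$ are i.i.d., independent of $\mathcal F$, and their law does not depend on $n$. By the tail asymptotics of Gaussian multiplicative chaos \cite{Wong}, $\Pb(Z_S>z)\ge cz^{-4/\gamma^2}$ for $z\ge1$.

Fix $K\ge1$ and let $\pi_S=\Pb(w_SZ_S>KM(B_S)^{1-\eta}\mid\mathcal F)$. The masses $M(B_S)$ are $\mathcal F$-measurable, so
\begin{equation}\label{poisson}
\Pb\Big(\max_{S\in\cD_n}\frac{M(2B_S)}{M(B_S)^{1-\eta}}\le K\Big)\le\E\Big[\exp\Big(-\sum_{S\in\cD_n}\pi_S\Big)\Big].
\end{equation}
For $R\ge1$, call $S$ good if $Y_S\le R$ and $w_S\ge v(S)/R$, and bad otherwise. The pair $(Y_S,w_S/v(S))$ depends only on $h-h_{|S|}(c_S)$ in $B(c_S,|S|)$. It is therefore independent of $v(S)$, with a law that does not depend on $S$. Since $\sum_{S\in\cD_n}\E[v(S)]=1$,
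\begin{equation}\label{badmass}
\E\Big[\sum_{S\text{ bad}}M(S)\Big]=\E[Y_S;\ S\text{ bad}]\longrightarrow0\quad\text{as }R\to\infty,\text{ uniformly in }n.
\end{equation}
For a good square, $KM(B_S)^{1-\eta}/w_S\le KR^2v(S)^{-\eta}$. For large $n$, Lemma \ref{L:basic}(i) then gives
\[
\pi_S\ge c_{K,R}\,v(S)^{4\eta/\gamma^2}\ge c_{K,R}\,2^{n\beta_1(1-4\eta/\gamma^2)}\,\frac{M(S)}R .
\]
Since $M(\Lambda)>0$, this bound and \eqref{badmass} show that $\sum_S\pi_S\to\infty$ in probability. By \eqref{poisson}, the maximal ratio tends to infinity in probability, hence almost surely along a subsequence.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{AK} S. Andres, N. Kajino. Continuity and estimates of the Liouville heat kernel with applications to spectral dimensions. \emph{Probab. Theory Related Fields} 166 (2016).

\bibitem{AKKM} S. Andres, N. Kajino, K. Kavvadias, J. Miller. Two-sided heat kernel bounds for $\sqrt{8/3}$-Liouville Brownian motion. Preprint (2025).

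\bibitem{AFS} M. Ang, H. Falconet, X. Sun. Volume of metric balls in Liouville quantum gravity. \emph{Electron. J. Probab.} 25 (2020).

\bibitem{Ber} N. Berestycki. Diffusion in planar Liouville quantum gravity. \emph{Ann. Inst. H. Poincar\'e Probab. Stat.} 51 (2015).

\bibitem{BGRV} N. Berestycki, C. Garban, R. Rhodes, V. Vargas. KPZ formula derived from Liouville heat kernel. arXiv:1406.7280.

\bibitem{CC} C. Cardoso-Perell\'o, A. Contreras-Hip. Improved bounds for the Hausdorff dimension of Liouville quantum gravity. arXiv:2612.08222.

\bibitem{Da} F. David. What is the intrinsic geometry of two-dimensional quantum gravity? \emph{Nuclear Phys. B} 368 (1992).

\bibitem{DB} F. David, M. Bauer. Another derivation of the geometrical KPZ relations. \emph{J. Stat. Mech.} (2009).

\bibitem{DDDF} J. Ding, J. Dub\'edat, A. Dunlap, H. Falconet. Tightness of Liouville first passage percolation for $\gamma\in(0,2)$. \emph{Publ. Math. IH\'ES} 132 (2020).

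\bibitem{DGo} J. Ding, S. Goswami. Upper bounds on Liouville first-passage percolation and Watabiki's prediction. \emph{Comm. Pure Appl. Math.} 72 (2019).

\bibitem{DG} J. Ding, E. Gwynne. The fractal dimension of Liouville quantum gravity: universality, monotonicity, and bounds. \emph{Comm. Math. Phys.} 374 (2020).

\bibitem{DZZ} J. Ding, O. Zeitouni, F. Zhang. Heat kernel for Liouville Brownian motion and Liouville graph distance. \emph{Comm. Math. Phys.} 371 (2019).

\bibitem{DFGPS} J. Dub\'edat, H. Falconet, E. Gwynne, J. Pfeffer, X. Sun. Weak LQG metrics and Liouville first passage percolation. \emph{Probab. Theory Related Fields} 178 (2020).

\bibitem{DS} B. Duplantier, S. Sheffield. Liouville quantum gravity and KPZ. \emph{Invent. Math.} 185 (2011).

\bibitem{GRV1} C. Garban, R. Rhodes, V. Vargas. Liouville Brownian motion. \emph{Ann. Probab.} 44 (2016).

\bibitem{GRV2} C. Garban, R. Rhodes, V. Vargas. On the heat kernel and the Dirichlet form of Liouville Brownian motion. \emph{Electron. J. Probab.} 19 (2014).

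\bibitem{GM} E. Gwynne, J. Miller. Existence and uniqueness of the Liouville quantum gravity metric for $\gamma\in(0,2)$. \emph{Invent. Math.} 223 (2021).

\bibitem{GP} E. Gwynne, J. Pfeffer. KPZ formulas for the Liouville quantum gravity metric. \emph{Trans. Amer. Math. Soc.} 375 (2022).

\bibitem{How} J. D. Howroyd. On dimension and on the existence of sets of finite positive Hausdorff measure. \emph{Proc. London Math. Soc.} 70 (1995).

\bibitem{HMP} X. Hu, J. Miller, Y. Peres. Thick points of the Gaussian free field. \emph{Ann. Probab.} 38 (2010).

\bibitem{KPZ} V. G. Knizhnik, A. M. Polyakov, A. B. Zamolodchikov. Fractal structure of 2D-quantum gravity. \emph{Modern Phys. Lett. A} 3 (1988).

\bibitem{RV} R. Rhodes, V. Vargas. KPZ formula for log-infinitely divisible multifractal random measures. \emph{ESAIM Probab. Stat.} 15 (2011).

\bibitem{RVrev} R. Rhodes, V. Vargas. Gaussian multiplicative chaos and applications: a review. \emph{Probab. Surv.} 11 (2014).

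\bibitem{Wat} Y. Watabiki. Analytic study of fractal structure of quantized surface in two-dimensional quantum gravity. \emph{Progr. Theoret. Phys. Suppl.} 114 (1993).

\bibitem{Wong} M. D. Wong. Universal tail profile of Gaussian multiplicative chaos. \emph{Probab. Theory Related Fields} 177 (2020).

\end{thebibliography}
\end{document}
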